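\documentclass[12pt,fleqn,leqno]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cZ{{\cal Z}}
\def\R{\mathbb R}
\def\LL{\mathbb L}
\def\eps{\varepsilon}

\begin{document}

\title{\bf A Comparison Theorem for \\ Quickest Real-Time Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\par \leftskip=2cm \rightskip=2cm \footnotesize

Suppose that one of several signals appears in Gaussian noise at an
unobservable time. Call one such problem easier than another if every
alarm time in the latter can be matched by one in the former that has
the same law when no signal appears, and is stochastically smaller
whichever signal appears and whenever it does. We prove that this
holds at all noise levels if and only if the difference of the two
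information kernels is copositive at each time. The dimension, the
signals and the noise covariance are arbitrary. The proof extends
Kahane's convexity inequality to optimal stopping. It follows that the
Brownian coordinate drift of Ernst and Peskir is the hardest to detect
among all pairwise non-obtuse drifts of the same number and size, and
we show that their boundary is exactly minimax over this class. Their
optimal delay also remains valid in stationary coloured noise, up to
explicit constants that depend on the noise spectrum alone.

\par}

\footnote{{\it Mathematics Subject Classification 2020.} Primary
60G40, 62B15, 62L10. Secondary 60E15, 60G15, 62C20.}

\footnote{{\it Key words and phrases:} Quickest detection, sequential
testing, comparison of experiments, optimal stopping, Kahane's
inequality, copositive matrix, coloured noise.}

\section{Introduction}

Imagine that a noisy process is watched in real time, and that at an
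unobservable time $\theta$ one of several known signals is added to
it. An alarm should be raised soon after $\theta$ but not before. How
well this can be done depends on the sizes of the signals, on the
angles between them, and on the noise. In this paper we determine
exactly when one Gaussian problem of this kind is easier than another.

Shiryaev \cite{Sh} solved the Bayesian problem for a single Brownian
drift. Ernst and Peskir \cite{EP} solved it when the drift appears in
one of $n$ coordinates, by characterising the optimal boundary through
a nonlinear Fredholm equation. Further multi-dimensional problems are
treated in \cite{EMP} and \cite{EW}. Each of these solutions is tied
to a particular set of drifts, to white noise, and to an exponential
law of $\theta$. For other multi-channel systems and for dependent
observations, the known optimality results are mostly asymptotic as
false alarms become rare (see \cite{La}, \cite{TV}, \cite{FS}). One
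would like to know what an exact solution says about the problems that
cannot be solved exactly.

The classical tool for such questions is Blackwell's comparison of
experiments (see \cite{Bl}, \cite{To}, and \cite{Gr} for the
sequential case). For Gaussian shifts it requires the difference of
the information matrices to be \emph{positive semidefinite} \cite{HT}.
Such a matrix vanishes if its diagonal does, so this order cannot
compare two different configurations of signals with the same
energies. The reason is that it covers the identification of the
signal as well as its detection. For a scalar Brownian observation,
monotonicity of the Bayes risk in the noise level and in the scale of
the drift is proved in \cite{EV}.

The closest earlier result is Kahane's convexity inequality \cite{Ka}.
In statistical terms it says that larger inner products between the
signals make a mixture of them easier to detect at a \emph{fixed}
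time. There are also comparison principles for optimal stopping and
dynamic programming based on the propagation of convexity or similar
properties (see \cite{EJS}, \cite{Mu}). These require the two models
to be ordered at every single transition.

Our main result (Theorem 3) is a necessary and sufficient condition
for real-time procedures. Let $K_t(a,b)$ be the covariance of the
log-likelihood ratios of two signals $a$ and $b$ at time $t$. Every
sequential rule for a kernel $K'$ can be matched or improved for a
kernel $K$, under all signals simultaneously and at every noise level,
if and only if $K_t-K'_t$ is \emph{copositive} for each $t$. This
means that its quadratic form is non-negative on non-negative vectors.
Only the accumulated information is compared, and the rates at which
it arrives need not be ordered. The conclusion concerns the laws of
the alarm times, so it applies to every prior, to every increasing
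delay penalty, and to Pollak's minimax criterion \cite{Po}. We know of
no earlier characterisation of this kind.

We draw three consequences. For constant Brownian drifts, the ordering
of the Bayes risks used in \cite{EP} is already equivalent to the full
ordering above (Theorem 5). The coordinate problem is the hardest
among all problems with $n$ pairwise non-obtuse drifts of at least the
same size, even path-dependent ones, and the boundary of \cite{EP} is
minimax over this class (Theorems 6 and 7). Finally, detection in
stationary coloured noise, which in general has no finite-dimensional
Markovian form, is equivalent to detection in white noise up to
explicit deterministic time shifts (Theorem 8).

\section{Formulation of the problem}

In this section we define the experiments, the rules and the ordering
to be studied.

\vspace{4mm}

1.\ Let $A$ be an arbitrary set whose elements label the signals. An
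\emph{experiment} $\cE$ is a filtered probability space
$(\Omega,\cF,(\cF_t)_{t\ge0},\PP)$ satisfying the usual conditions,
together with positive martingales $L^a$ of mean one for $a\in A$.
Here $\cF_t$ is the information observed by time $t$, the measure
$\PP$ describes the absence of a signal, and $\PP_a(F)=\EE[L^a_t1_F]$
for $F\in\cF_t$ describes the presence of signal $a$.

A \emph{rule} consists of a randomised stopping time
$\tau\in[0,\infty]$ and a decision $d$ taken at time $\tau<\infty$,
where $d=1$ announces a signal and $d=0$ announces its absence.
Formally, it is a pair $(\zeta^0,\zeta^1)$ of adapted, non-negative,
increasing, right-continuous processes with $\zeta^0+\zeta^1\le1$, and
\begin{equation}\label{2.1}
\PP(\tau\le t,\,d=j)=\EE\,\zeta^j_t\quad\&\quad
\PP_a(\tau\le t,\,d=j)=\EE\big[L^a_t\,\zeta^j_t\big].
\end{equation}
If $\zeta^0=0$ we call $\tau$ an \emph{alarm time}.

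\vspace{4mm}

2.\ Let $\cE$ and $\cE'$ be two experiments with the same set $A$. We
say that $\cE$ \emph{dominates} $\cE'$ if for every rule $(\tau',d')$
in $\cE'$ there is a rule $(\tau,d)$ in $\cE$ such that
\begin{align}
\label{2.2}&\PP(\tau\le t,\,d=j)=\PP'(\tau'\le t,\,d'=j)\quad
\text{for } j=0,1\\
\label{2.3}&\PP_a(\tau\le t,\,d=1)\ge\PP'_a(\tau'\le t,\,d'=1)\\
\label{2.4}&\PP_a(\tau\le t,\,d=0)\le\PP'_a(\tau'\le t,\,d'=0)
\end{align}
for all $t\ge0$ and $a\in A$. If $\tau'$ is an alarm time then so is
$\tau$. In that case the two times have the same law when there is no
signal, and $\tau$ is stochastically smaller than $\tau'$ under every
signal.

\vspace{4mm}

3.\ An experiment is \emph{Gaussian} if
\begin{equation}\label{2.5}
L^a_t=\exp\big(M^a_t-\tfrac12K_t(a,a)\big)\quad\text{with}\quad
K_t(a,b)=\EE\big[M^a_tM^b_t\big]
\end{equation}
where $(M^a_t)$ is an adapted centred Gaussian family under $\PP$, and
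$(M^a_t-M^a_s)_{a\in A}$ is independent of $\cF_s$ for $s\le t$. We
call $K$ the \emph{information kernel}. For deterministic drifts $h_a$
of a Brownian motion we have $K_t(a,b)=\int_0^th_a\cdot h_b\,du$. By
the Cameron--Martin theorem, \eqref{2.5} also covers deterministic
signals in any Gaussian noise, in continuous or discrete time,
provided that the laws are equivalent on finite time intervals (see
Section 8).

For $\eps>0$ we write $\cE_\eps$ for the experiment in which $M$ is
replaced by $\sqrt\eps\,M$. This amounts to dividing the noise
covariance by $\eps$. A symmetric kernel $\Gamma$ on $A$ is
\emph{copositive} if
\begin{equation}\label{2.6}
\Gamma[x]:=\sum_{a,b}\Gamma(a,b)\,x_ax_b\ge0
\end{equation}
for every finitely supported $x:A\to[0,\infty)$. Positive semidefinite
kernels, pointwise non-negative kernels and their sums are copositive.

\vspace{4mm}

4.\ In a \emph{quickest detection problem} the label $a=(s,i)$ means
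that signal $i\in\{1,\ldots,n\}$ appears at time $s\ge0$, so that
$L^{s,i}_t=1$ for $t<s$. If alarm times $\tau$ and $\tau'$ satisfy
\eqref{2.2} and \eqref{2.3}, then for every $(s,i)$ they have the same
false alarm probability $\PP_{s,i}(\tau<s)=\PP(\tau<s)$, and the delay
$(\tau-s)^+$ is stochastically smaller than $(\tau'-s)^+$.

Let $\PP_\nu$ denote the average of $\PP_{s,i}$ over a prior law $\nu$
of the time $\theta$ and the type $\beta$ of the signal. Domination
then orders each of the quantities
\begin{align}
\label{2.7}&V=\inf_\tau\big[\PP_\nu(\tau<\theta)
+c\,\EE_\nu(\tau-\theta)^+\big]\\
\label{2.8}&R(\alpha)=\inf\big\{\EE_\nu(\tau-\theta)^+\;\big|\;
\PP_\nu(\tau<\theta)\le\alpha\big\}\\
\label{2.9}&W(\gamma)=\inf\big\{\textstyle\sup_{s,i}
\EE_{s,i}(\tau-s\,|\,\tau\ge s)\;\big|\;\EE\,\tau\ge\gamma\big\}
\end{align}
for all $\nu$, $c$, $\alpha$ and $\gamma$. The last one is Pollak's
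criterion, in which only those $s$ with $\PP(\tau\ge s)>0$ enter the
supremum.

\section{Reduction to optimal stopping}

In this section we reduce domination to inequalities between the
values of finite optimal stopping problems. The argument combines the
separation method of Blackwell's theory (see \cite{To}) with weak
compactness of randomised stopping times (cf.\ \cite{BC}).

\vspace{4mm}

Take a finite set $A_0\subseteq A$, times $0\le t_1\le\cdots\le t_m$,
and affine functions $g_k(y)=w_k\cdot y+c_k$ on $\R^{A_0}$. Put
$g_{m+1}=0$ and $w_{m+1}=0$. We call these data a \emph{monotone
problem} if for each $k\le m$ we have, coordinatewise,
\begin{equation}\label{3.1}
\text{either}\;\; w_k\ge w_l\;\;\text{for all } l>k\quad
\text{or}\quad w_k\le w_l\;\;\text{for all } l>k.
\end{equation}
Writing $L=(L^a)_{a\in A_0}$, its value in $\cE$ is
\begin{equation}\label{3.2}
v(\cE)=\sup_\sigma\,\EE\sum_{k=1}^m g_k(L_{t_k})\,I(\sigma=k)
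\end{equation}
where $\sigma$ runs over the stopping times of $(\cF_{t_k})$ with
values in $\{1,\ldots,m+1\}$.

\vspace{6mm}

\textbf{Proposition 1.} \emph{If $v(\cE)\ge v(\cE')$ for every
monotone problem, then $\cE$ dominates $\cE'$.}

\vspace{6mm}

\textbf{Proof.} Fix a rule $\zeta'$ in $\cE'$. Let $\cZ$ be the set of
families $z^j_q\in L^2(\cF_q)$, indexed by $j=0,1$ and rational
$q\ge0$, such that $0\le z^j_q\le z^j_r$ for $q\le r$ and
$z^0_q+z^1_q\le1$. This set is convex, and it is compact in the
product of the weak topologies. Through \eqref{2.1}, each of the
conditions \eqref{2.2}--\eqref{2.4} at a rational time defines a
closed subset of $\cZ$. We claim that any finitely many of these
subsets have a common point.

Suppose that this fails for the conditions given by a finite set $A_0$
and rationals $q_1<\cdots<q_l$. The possible left-hand sides of these
conditions form a compact convex set in a Euclidean space, which is
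disjoint from the closed convex set of required values. Strict
separation gives vectors $u^j_k\in\R^{A_0}$ and numbers $b^j_k$ such
that
\begin{equation}\label{3.3}
\max_{z\in\cZ}\sum_{j,k}\EE\big[(u^j_k\cdot L_{q_k}+b^j_k)\,
z^j_{q_k}\big]<\sum_{j,k}\EE'\big[(u^j_k\cdot L'_{q_k}+b^j_k)\,
\zeta'^j_{q_k}\big].
\end{equation}
Here $u^1_k\ge0$ and $u^0_k\le0$, since the separating functional is
bounded below on the set of required values.

Put $g^j_k(y)=\sum_{r\ge k}(u^j_r\cdot y+b^j_r)$. List each time $q_k$
twice, first with the gain $g^1_k$ and then with the gain $g^0_k$. The
gradients of $g^1_k$ are non-negative and decrease in $k$, and those
of $g^0_k$ are non-positive and increase in $k$. This is therefore a
monotone problem. By the martingale property the right-hand side of
\eqref{3.3} equals
\begin{equation}\label{3.4}
\sum_{j,k}\EE'\big[g^j_k(L'_{q_k})\,(\zeta'^j_{q_k}
-\zeta'^j_{q_{k-1}})\big]
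\end{equation}
where $\zeta'^j_{q_0}:=0$. This is the expected gain of a randomised
stopping time, so it is at most $v(\cE')$. On the other hand, each
$\sigma$ in \eqref{3.2} defines a point of $\cZ$, with $z^j_q$
indicating that a gain with superscript $j$ has been taken by time
$q$. The same rearrangement then shows that the left-hand side of
\eqref{3.3} is at least $v(\cE)$. This contradicts the hypothesis and
proves the claim.

By compactness some $z\in\cZ$ satisfies \eqref{2.2}--\eqref{2.4} for
all $a\in A$ and all rational times. Then
$\zeta^j_t:=\inf_{q>t}z^j_q$ defines a rule, since the filtration is
right-continuous. We have
$\EE[L^a_t\zeta^j_t]=\EE[L^a_{t+1}\zeta^j_t]=\lim_{q\downarrow t}
\EE[L^a_qz^j_q]$. The same holds with $L^a$ replaced by $1$, and for
$\zeta'$ in $\cE'$. Hence \eqref{2.2}--\eqref{2.4} hold for all
$t\ge0$. \hfill$\square$

\section{Interpolation formula}

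In this section we differentiate a smoothed version of \eqref{3.2}
along a path joining two Gaussian experiments. The path is the one
used by Slepian \cite{Sl} and Kahane \cite{Ka}. The new point is that
the derivative can be expressed through the kernels at the time of
stopping alone.

\vspace{4mm}

1.\ Fix a monotone problem and two Gaussian experiments $\cE$ and
$\cE'$, realised independently of each other. Put
$\Delta_k=K_{t_k}-K'_{t_k}$ on $A_0$, with the conventions
$\Delta_0=0$ and $M_{t_0}=M'_{t_0}=0$. For $r\in[0,1]$ and
$1\le k\le m$ set
\begin{align}
\label{4.1}&Z_k=\sqrt r\,(M_{t_k}-M_{t_{k-1}})
+\sqrt{1-r}\,(M'_{t_k}-M'_{t_{k-1}})\\
\label{4.2}&\Lambda^a_k=\exp\big(Z^a_k-\tfrac12\EE(Z^a_k)^2\big)
\quad\&\quad T_kf(y)=\EE f(y\circ\Lambda_k)
\end{align}
where $\circ$ is the coordinatewise product. Let $T_{m+1}$ be the
identity and put $Y_k=\Lambda_1\circ\cdots\circ\Lambda_k$. For a
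symmetric matrix $\Gamma$ define
\begin{equation}\label{4.3}
\LL_\Gamma f(y)=\tfrac12\sum_{a,b}\Gamma(a,b)\,y_ay_b\,
\partial_{ab}f(y).
\end{equation}
This operator is linear in $\Gamma$ and commutes with each $T_k$.

\vspace{4mm}

2.\ For $\eta>0$ let $\psi(x)=\eta\log(1+e^{x/\eta})$, so that
$0<\psi'<1$, $\psi''>0$ and $x^+\le\psi(x)\le x^++\eta$. Starting from
$U_{m+1}=0$, define
\begin{equation}\label{4.4}
H_k=T_{k+1}U_{k+1}-g_k\quad\&\quad U_k=g_k+\psi(H_k)
\end{equation}
for $k=m,\ldots,1$, and put $u(r)=T_1U_1(1,\ldots,1)$. With $x^+$ in
place of $\psi(x)$ this is the backward induction for \eqref{3.2}, in
$\cE$ when $r=1$ and in $\cE'$ when $r=0$. Consequently
\begin{equation}\label{4.5}
|u(1)-v(\cE)|\le m\eta\quad\&\quad|u(0)-v(\cE')|\le m\eta.
\end{equation}
Finally, put $\xi_k(y)=y\circ\nabla H_k(y)$.

\vspace{6mm}

\textbf{Proposition 2.} \emph{For $1\le k\le m$ and $y\ge0$ we have
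\begin{align}
\label{4.6}&\text{either}\;\;\xi_k(y)\ge0\;\;\text{or}\;\;
\xi_k(y)\le0\;\;\text{coordinatewise}\\
\label{4.7}&\LL_\Gamma U_k(y)\ge0\;\;\text{for every copositive
matrix}\;\;\Gamma.
\end{align}
The function $u$ is continuous on $[0,1]$, and on $(0,1)$ it satisfies
\begin{equation}\label{4.8}
u'(r)=\frac12\sum_{k=1}^m\EE\bigg[\prod_{l<k}\psi'\big(H_l(Y_l)\big)\;
\psi''\big(H_k(Y_k)\big)\;\Delta_k\big[\xi_k(Y_k)\big]\bigg].
\end{equation}}

\vspace{2mm}

\textbf{Proof.} The vectors $\Lambda_k$ have moments of all orders and
all derivatives of $\psi$ are bounded. Backward induction and
dominated convergence therefore show that $U_k$ is continuous in
$(r,y)$ and smooth in $y$ for $r\in[0,1]$, and jointly smooth for
$r\in(0,1)$. They also show that its derivatives grow at most
polynomially in $y$, locally uniformly in $r$. This gives the
continuity of $u$ and justifies the differentiations below.

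\vspace{2mm}

\eqref{4.6}: We claim that $\partial_aU_k$ takes values in the convex
hull of the numbers $w^a_l$ with $k\le l\le m+1$. This is clear for
$k=m+1$. Suppose that it holds for $k+1$. Since $\Lambda^a_{k+1}$ is
positive with mean one, the derivative
$\partial_aT_{k+1}U_{k+1}(y)=\EE[\Lambda^a_{k+1}\,
\partial_aU_{k+1}(y\circ\Lambda_{k+1})]$ lies in the convex hull of
the $w^a_l$ with $l>k$ (it is zero when $k=m$). The claim for $k$
follows from
\begin{equation}\label{4.9}
\partial_aU_k=\big(1-\psi'(H_k)\big)\,w^a_k
+\psi'(H_k)\,\partial_aT_{k+1}U_{k+1}.
\end{equation}
We have also seen that $\partial_aH_k$ lies in the convex hull of the
$w^a_l-w^a_k$ with $l>k$. By \eqref{3.1} these differences have one
sign, which is the same for all $a$.

\vspace{2mm}

\eqref{4.7}: Since $g_k$ is affine and $\LL_\Gamma$ commutes with
$T_{k+1}$, the chain rule in \eqref{4.4} gives
\begin{equation}\label{4.10}
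\LL_\Gamma U_k=\psi'(H_k)\,T_{k+1}\LL_\Gamma U_{k+1}
+\tfrac12\,\psi''(H_k)\,\Gamma[\xi_k]
\end{equation}
for every symmetric $\Gamma$. If $\Gamma$ is copositive then
$\Gamma[\xi_k(y)]\ge0$ for $y\ge0$ by \eqref{4.6}, and \eqref{4.7}
follows by backward induction.

\vspace{2mm}

\eqref{4.8}: The covariance matrix of $Z_k$ has derivative
$\Gamma=\Delta_k-\Delta_{k-1}$ in $r$. For smooth $F$ whose
derivatives grow at most exponentially, Gaussian integration by parts
gives $\partial_r\EE F(Z_k)=\frac12\sum_{a,b}\Gamma(a,b)\,
\EE\,\partial_{ab}F(Z_k)$. When this is applied to \eqref{4.2}, the
terms with first derivatives of $f$ cancel against the derivative of
the normalisation in $\Lambda_k$. Thus
\begin{equation}\label{4.11}
\partial_r(T_kf)=T_k\big(\partial_rf
+\LL_{\Delta_k-\Delta_{k-1}}f\big)
\end{equation}
for $f=U_k$. Put $F_k=\partial_rU_k+\LL_{\Delta_k}U_k$ and
$F_{m+1}=0$. By \eqref{4.4} and \eqref{4.11},
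\begin{equation}\label{4.12}
\partial_rU_k=\psi'(H_k)\,T_{k+1}\big(F_{k+1}
-\LL_{\Delta_k}U_{k+1}\big).
\end{equation}
Now add \eqref{4.10} with $\Gamma=\Delta_k$. The terms containing
$\LL_{\Delta_k}U_{k+1}$ cancel and we obtain
\begin{equation}\label{4.13}
F_k=\psi'(H_k)\,T_{k+1}F_{k+1}+\tfrac12\,\psi''(H_k)\,\Delta_k[\xi_k].
\end{equation}
Since $\Delta_0=0$, we have $u'(r)=T_1F_1(1,\ldots,1)$ by
\eqref{4.11}. Iterating \eqref{4.13} and using the independence of the
$\Lambda_k$ gives \eqref{4.8}. \hfill$\square$

\section{Comparison theorem}

In this section we prove the main result and a quantitative version of
it.

\vspace{6mm}

\textbf{Theorem 3.} \emph{Let $\cE$ and $\cE'$ be Gaussian experiments
with the same set of signals $A$ and with information kernels $K$ and
$K'$. The following statements are equivalent.}

\vspace{2mm}

(i) \emph{The kernel $K_t-K'_t$ is copositive for every $t\ge0$.}

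(ii) \emph{The experiment $\cE_\eps$ dominates $\cE'_\eps$ for every
$\eps>0$.}

(iii) \emph{For every $\eps>0$, every $t\ge0$ and every test at the
fixed time $t$ in $\cE'_\eps$, there is a (randomised) test at time
$t$ in $\cE_\eps$ with the same size and at least the same power
against every $a\in A$.}

\vspace{6mm}

\textbf{Proof.} (i) $\Rightarrow$ (ii): Copositivity is preserved
under multiplication by $\eps$, so we may take $\eps=1$. Fix a
monotone problem. By \eqref{4.6} each term in \eqref{4.8} is
non-negative, and hence $u(1)\ge u(0)$. Letting $\eta\downarrow0$ in
\eqref{4.5} gives $v(\cE)\ge v(\cE')$, and Proposition 1 applies.

\vspace{2mm}

(ii) $\Rightarrow$ (iii): A test at time $t$ is a rule with $\tau'=t$.
The variable $\zeta^1_t$ of a rule satisfying
\eqref{2.2}--\eqref{2.4} is the required test.

\vspace{2mm}

(iii) $\Rightarrow$ (i): Let $x$ be a finitely supported probability
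vector on $A$. Put $Q=\sum_ax_aL^a_t-1$ in $\cE_\eps$, and define $Q'$
likewise in $\cE'_\eps$. Let $\phi$ be a test matching $I(Q'>0)$ as in
(iii). Comparing average power minus size, we find that
\begin{equation}\label{5.1}
\EE'(Q')^+\le\EE[Q\phi]\le\EE\,Q^+.
\end{equation}
As $\eps\downarrow0$ we have $Q/\sqrt\eps\to\sum_ax_aM^a_t$ in $L^1$,
so that $\EE\,Q^+/\sqrt\eps\to(K_t[x]/2\pi)^{1/2}$. The same holds for
$Q'$, and \eqref{5.1} yields $K'_t[x]\le K_t[x]$. \hfill$\square$

\vspace{6mm}

The next result shows that kernels which are uniformly close give
nearly the same performance, whatever the dimension and the number of
signals.

\vspace{6mm}

\textbf{Corollary 4.} \emph{Suppose that $K_t-K'_t+\kappa$ is
copositive for all $t\ge0$, where $\kappa\ge0$ is a constant. Then for
every rule in $\cE'$ there is a rule in $\cE$ that satisfies
\eqref{2.2} exactly, and \eqref{2.3}--\eqref{2.4} up to an additive
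error of at most $\sqrt{\kappa/2\pi}$.}

\vspace{6mm}

\textbf{Proof.} Adjoin to $\cF_0$ an independent standard normal
variable $Z$, and replace $M^a$ by $M^a+\sqrt\kappa\,Z$. The new
experiment has the kernel $K+\kappa$, so by Theorem 3 it contains a
rule satisfying \eqref{2.2}--\eqref{2.4}. An observer in $\cE$ can use
this rule by generating $Z$ as part of the randomisation. This leaves
the probabilities under $\PP$ unchanged. Those under $\PP_a$ change by
at most the total variation distance between $N(\sqrt\kappa,1)$ and
$N(0,1)$, which is $\PP(|Z|\le\sqrt\kappa/2)\le\sqrt{\kappa/2\pi}$.
\hfill$\square$

\section{Constant drifts}

In this section we turn to constant Brownian drifts. Here domination
can be read off from the classical Bayes risk.

\vspace{4mm}

1.\ Let $\mu_1,\ldots,\mu_n$ be vectors in a Euclidean space with Gram
matrix $G_{ij}=\mu_i\cdot\mu_j$, and suppose that we observe
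\begin{equation}\label{6.1}
dX_t=\mu_\beta\,I(t\ge\theta)\,dt+dB_t
\end{equation}
where $B$ is a standard Brownian motion independent of
$(\theta,\beta)$. This is a Gaussian experiment $\cE(G)$ with kernel
$K_t((s,i),(s',j))=G_{ij}\,(t-s\vee s')^+$. The problem of \cite{EP}
is the case $G=\mu^2I$.

Let $V_G(\pi,p,\lambda,c)$ denote the risk \eqref{2.7} for the
following prior. The type $\beta$ has law $p$ and is independent of
$\theta$, while $\PP_\nu(\theta>t)=(1-\pi)e^{-\lambda t}$ for $t\ge0$
with $\pi\in[0,1)$. Put
\begin{equation}\label{6.2}
\varPhi^i_t=e^{\lambda t}\Big(\frac\pi{1-\pi}\,L^{0,i}_t
+\int_0^t\lambda e^{-\lambda s}L^{s,i}_t\,ds\Big).
\end{equation}
Then $\PP_\nu(\tau<\theta)=(1-\pi)\,\EE\,e^{-\lambda\tau}$ and
$\PP_\nu(\theta\le t<\tau)=(1-\pi)e^{-\lambda t}\,
\EE[p\cdot\varPhi_t\,I(\tau>t)]$. As in \cite[Proposition 1]{EP}, the
risk of an alarm time $\tau$ therefore equals
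\begin{equation}\label{6.3}
(1-\pi)\Big(1+c\,\EE\int_0^\tau e^{-\lambda t}
\big(p\cdot\varPhi_t-\lambda/c\big)\,dt\Big).
\end{equation}

\vspace{4mm}

\textbf{Theorem 5.} \emph{For Gram matrices $G$ and $G'$ of order $n$
the following statements are equivalent.}

\vspace{2mm}

(i) \emph{The matrix $G-G'$ is copositive.}

(ii) \emph{The experiment $\cE(G)$ dominates $\cE(G')$.}

(iii) \emph{$V_G(\pi,p,\lambda,c)\le V_{G'}(\pi,p,\lambda,c)$ for all
$\pi$, $p$, $\lambda$ and $c$.}

\vspace{6mm}

\textbf{Proof.} For finitely supported weights $x_{s,i}\ge0$ put
$x_i(u)=\sum_{s\le u}x_{s,i}$. Then
$(K_t-K'_t)[x]=\int_0^t(G-G')[x(u)]\,du$, so (i) implies (ii) by
Theorem 3. That (ii) implies (iii) was noted in Section 2. To see that
(iii) implies (i), it is enough to prove that
\begin{equation}\label{6.4}
V_G(0,p,1/\eps,1/\eps)=\log2-\tfrac12\big(\log2-\tfrac58\big)\,
G[p]\,\eps+o(\eps)
\end{equation}
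as $\eps\downarrow0$, since $\log2>5/8$.

By Brownian scaling the left-hand side of \eqref{6.4} is
$V_{\eps G}(0,p,1,1)$. By \eqref{6.3} this equals
$1+\inf_\tau\EE\int_0^\tau(y_t+N_t)\,dt$, where
\begin{equation}\label{6.5}
y_t=1-2e^{-t}\quad\&\quad
N_t=\sum_ip_i\int_0^te^{-s}\big(L^{s,i}_t-1\big)\,ds
\end{equation}
and $L^{s,i}$ corresponds to the drift $\sqrt\eps\,\mu_i$. The
function $y$ vanishes at $t_0=\log2$ with slope one, and
$1+\int_0^{t_0}y_t\,dt=\log2$. The process $N$ is a centred
martingale. Jensen's inequality and the lognormal moments give
$\EE N_t^4\le C\eps^2e^{t/2}$ for all $t$ and all small $\eps$.
Moreover, $N_t/\sqrt\eps$ converges in $L^2$, locally uniformly in
$t$, to $\int_0^t(1-e^{-u})\sum_ip_i\mu_i\cdot dB_u$. This limit has
variance $\sigma^2_t=G[p]\int_0^t(1-e^{-u})^2du$, and
$\sigma^2_{t_0}=(\log2-5/8)\,G[p]$.

For the lower bound in \eqref{6.4}, note that the risk of any $\tau$
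is at least $\log2-\int_0^\infty\rho_t\,dt$, where
$\rho_t=\EE(y_t+N_t)^--y_t^-$. Since $y_t+N_t\ge-e^{-t}$, for $t\ge1$
we have $\rho_t\le e^{-t}\,\PP(|N_t|\ge y_1)\le C'\eps^2e^{-t/2}$.
Since $N_t$ is centred, we also have $\rho_t=\EE(\pm N_t-|y_t|)^+$
with the sign opposite to that of $y_t$, and hence
$\rho_t\le\min(\EE|N_t|,\,\EE N_t^4/|y_t|^3)$. Substituting
$t=t_0+\sqrt\eps\,u$ on $[0,1]$, dominated convergence gives
\begin{equation}\label{6.6}
\frac1\eps\int_0^\infty\rho_t\,dt\;\to\;\int_{\R}
\EE\big(\sigma_{t_0}Z-|u|\big)^+du=\tfrac12\,\sigma^2_{t_0}
\end{equation}
where $Z$ is standard normal.

For the upper bound, fix $r\in(0,t_0)$, let $\chi$ be $N_r$ truncated
at $\pm(t_0-r)$, and take $\tau=t_0-\chi$. This time is at least $r$
and is $\cF_r$-measurable, so that
$\EE\int_0^\tau N_t\,dt=-\EE[\chi N_r]$. Also
$\int_{t_0}^\tau y_t\,dt=\chi^2/2+O(|\chi|^3)$. By the fourth moment
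bound, the risk of $\tau$ equals $\log2-\eps\sigma_r^2/2+o(\eps)$.
Letting $r\uparrow t_0$ completes the proof of \eqref{6.4}.
\hfill$\square$

\vspace{4mm}

2.\ A symmetric matrix with zero diagonal is copositive exactly when
its entries are non-negative. Thus, for drifts of given lengths,
\emph{one problem dominates another if and only if none of its angles
is larger}. In particular, $n$ drifts of length $\mu$ dominate the
coordinate problem if and only if no two of them form an obtuse angle.

Taking all entries of $G'$ equal to $m^2$, we also see that $\cE(G)$
dominates the problem with a single known drift $m>0$ if and only if
$m$ is at most the distance from the origin to the convex hull of the
$\mu_i$. For coordinate drifts this distance is $\mu/\sqrt n$. Summing
the coordinates attains this value \cite[Remark 8]{EP}, and no other
use of the data can raise it.

\section{Non-constant drifts}

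In this section we let the drifts depend on the observed path, so that
the experiment is no longer Gaussian.

\vspace{4mm}

1.\ Let $B$ be a Brownian motion of $(\cF_t)$ under $\PP$, and let
$h_1,\ldots,h_n$ be bounded progressively measurable vector processes.
Define the experiment $\cE(h)$ by
\begin{equation}\label{7.1}
L^{s,i}_t=\exp\Big(\int_{s\wedge t}^th_i\cdot dB
-\frac12\int_{s\wedge t}^t|h_i|^2\,du\Big)
\end{equation}
and put $G_{ij}(t)=h_i(t)\cdot h_j(t)$. For example, if the drift of a
diffusion $X$ with invertible diffusion coefficient $\sigma$ changes
from $b_0$ to $b_i$, then $h_i=\sigma^{-1}(b_i-b_0)(X)$. The formulae
\eqref{6.2} and \eqref{6.3} remain valid.

\vspace{6mm}

\textbf{Theorem 6.} \emph{Let $G$ be a constant Gram matrix. If
$G(t)-G$ is always copositive, then $\cE(h)$ dominates $\cE(G)$. If
$G-G(t)$ is always copositive, then $\cE(G)$ dominates $\cE(h)$.}

\vspace{6mm}

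\textbf{Proof.} Fix a monotone problem, put $t_0=0$, and define $T_k$
and $U_k$ as in Section 4 with $\cE=\cE'=\cE(G)$. For $a=(s,i)$ and
$b=(s',j)$ in $A_0$ set
$\Gamma_t(a,b)=(G_{ij}(t)-G_{ij})\,I(t\ge s\vee s')$. For
$t\in[t_{k-1},t_k]$ let $f(t,y)=\EE\,U_k(y\circ\Lambda)$, where
$\Lambda$ is a lognormal vector with unit means whose logarithm has
covariance $K_{t_k}-K_t$, and $K$ is the kernel of $\cE(G)$. Then
$\partial_tf=-\LL_{\partial_tK_t}f$ except at finitely many $t$, and
$\nabla f$ is bounded. For the likelihood ratios $L$ of $\cE(h)$,
It\^o's formula gives
\begin{equation}\label{7.2}
\EE\big[U_k(L_{t_k})\,\big|\,\cF_{t_{k-1}}\big]-T_kU_k(L_{t_{k-1}})
=\EE\Big[\int_{t_{k-1}}^{t_k}\LL_{\Gamma_t}f(t,L_t)\,dt\;\Big|\;
\cF_{t_{k-1}}\Big].
\end{equation}
For each fixed copositive $\Gamma$ and each $y\ge0$ we have
$\LL_\Gamma f(t,y)=\EE(\LL_\Gamma U_k)(y\circ\Lambda)\ge0$ by
\eqref{4.7}. Hence \eqref{7.2} is non-negative in the first case and
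non-positive in the second.

By backward induction, the Snell envelope of the problem in $\cE(h)$
at step $k$ is at least $U_k(L_{t_k})-(m+1-k)\eta$ in the first case,
and at most $U_k(L_{t_k})$ in the second. Using \eqref{7.2} with $k=1$
and letting $\eta\downarrow0$, we obtain $v(\cE(h))\ge v(\cE(G))$ and
$v(\cE(h))\le v(\cE(G))$ respectively. Proposition 1 completes the
proof. \hfill$\square$

\vspace{4mm}

2.\ It follows that the coordinate problem is the hardest of all
models satisfying
\begin{equation}\label{7.3}
|h_i(t)|\ge\mu>0\quad\&\quad h_i(t)\cdot h_j(t)\ge0
\end{equation}
for all $i$, $j$ and $t$. For the Bayes risk one boundary serves all
these models. Let all $p_i$ be positive. In the coordinate problem let
$J(\varphi,\tau)$ be the expectation in \eqref{6.3} when $\varPhi$
starts at $\varphi\in[0,\infty)^n$, and put $\hat V=\inf_\tau
J(\,\cdot\,,\tau)$ and $D=\{\hat V=0\}$. We use the following facts
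from \cite[Proposition 3, Theorem 4, Remark 7]{EP}. The function $\hat
V$ is bounded and continuous, and on $C=(0,\infty)^n\setminus D$ it is
twice continuously differentiable with
\begin{equation}\label{7.4}
\sum_i\lambda(1+\varphi_i)\,\partial_i\hat V+\LL_{\mu^2I}\hat V
-\lambda\hat V=-(p\cdot\varphi-\lambda/c).
\end{equation}
The boundary of $D$ is the solution to the Fredholm equation of
\cite[Theorem 5]{EP}.

\vspace{6mm}

\textbf{Theorem 7.} \emph{In every model satisfying \eqref{7.3}, the
alarm time $\tau_D=\inf\{t\ge0\,|\,\varPhi_t\in D\}$ has Bayes risk at
most $V_{\mu^2I}(\pi,p,\lambda,c)$. No choice of alarm times has a
smaller maximal risk over these models.}

\vspace{6mm}

\textbf{Proof.} We begin with a lattice argument of the kind used in
\cite{Tk}. In the coordinate problem, raising the initial point by
$x\ge0$ adds the non-negative term $\sum_ip_ix_iL^{0,i}_t$ to the
integrand of $J$. For $x,z\ge0$ and stopping times $\sigma,\tau$ it
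follows that
\begin{equation}\label{7.5}
J(\varphi+x+z,\sigma\wedge\tau)+J(\varphi,\sigma\vee\tau)
\le J(\varphi+x,\sigma)+J(\varphi+z,\tau).
\end{equation}
Hence $\hat V(\varphi+x+z)+\hat V(\varphi)\le\hat V(\varphi+x)+\hat
V(\varphi+z)$, so all second derivatives of $\hat V$ are non-positive
on $C$. The entries of $G(t)-\mu^2I$ are non-negative by \eqref{7.3},
and thus $\LL_{G(t)}\hat V\le\LL_{\mu^2I}\hat V$ on $C$.

In the model $\cE(h)$ we have
$d\varPhi^i_t=\lambda(1+\varPhi^i_t)\,dt+\varPhi^i_t\,h_i\cdot dB_t$,
and $\varPhi^i_t>0$ for $t>0$. Put
\begin{equation}\label{7.6}
Q_t=e^{-\lambda t}\,\hat V(\varPhi_t)+\int_0^te^{-\lambda u}
(p\cdot\varPhi_u-\lambda/c)\,du.
\end{equation}
By It\^o's formula and \eqref{7.4}, the drift of $Q$ is non-positive
while $\varPhi$ is in $C$. Take open sets $C_k\uparrow C$ with compact
closures in $C$, fix $r\in(0,1)$, and let $\sigma_k=k\wedge\inf\{t\ge
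r\wedge\tau_D\,|\,\varPhi_t\notin C_k\}$. Then
$\EE\,Q_{\sigma_k}\le\EE\,Q_{r\wedge\tau_D}$ and
$\sigma_k\uparrow\tau_D$. The process $Q$ is bounded below, and $\hat
V$ is continuous and vanishes on $D$. Letting $k\to\infty$ by Fatou's
lemma, and then $r\downarrow0$, we obtain
\begin{equation}\label{7.7}
\EE\int_0^{\tau_D}e^{-\lambda t}(p\cdot\varPhi_t-\lambda/c)\,dt
\le\hat V(\varPhi_0).
\end{equation}
By \eqref{6.3} this is the first claim. The second holds because the
coordinate problem itself satisfies \eqref{7.3}. \hfill$\square$

\vspace{4mm}

If $|h_i|=\mu$ for all $i$, then $\tau_D$ is the stopping time of
\cite[Corollary 6]{EP} applied to the channel outputs $X^i=\mu^{-1}\int
h_i\cdot dB$. It makes no use of their correlations. That rule is
therefore exactly minimax against arbitrary non-negative, time-varying
and path-dependent overlap between the channels.

\section{Coloured noise}

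In this section we compare coloured noise with white noise. The
argument relies on both features of Theorem 3, namely that only
non-negative weights and only accumulated information need to be
compared.

\vspace{4mm}

1.\ Replace $B$ in \eqref{6.1} by a centred Gaussian vector process
with stationary increments that starts at zero and has a positive
definite matrix spectral density $S$. This means that
\begin{equation}\label{8.1}
\EE\Big(\int g\cdot dX\Big)^2=\frac1{2\pi}\int_{\R}
\hat g(\omega)^*S(\omega)\,\hat g(\omega)\,d\omega
\end{equation}
for compactly supported step functions $g$, where $\hat g$ is the
Fourier transform. We choose coordinates so that $S(0)=I$. White noise
is the case $S\equiv I$. Let $s_+(\omega)$ and $s_-(\omega)$ be the
largest and smallest eigenvalues of $S(\omega)$, and assume that
\begin{equation}\label{8.2}
\delta_+=\frac2\pi\int_{\R}\big(s_+(\omega)-1\big)^+\,
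\frac{d\omega}{\omega^2}\quad\&\quad
\delta_-=\frac2\pi\int_{\R}\Big(\frac1{s_-(\omega)}-1\Big)^+\,
\frac{d\omega}{\omega^2}
\end{equation}
are finite. This holds, for instance, if $S$ and $S^{-1}$ are bounded
and $S(\omega)=I+O(\omega^2)$ near zero. No Markov property is
assumed.

\vspace{6mm}

\textbf{Theorem 8.} \emph{Suppose that $\mu_i\cdot\mu_j\ge0$ for all
$i$ and $j$. For every alarm time $\tau'$ in white noise there is an
alarm time $\tau$ in the noise \eqref{8.1} that has the law of
$\tau'+\delta_+$ when no drift appears, and is stochastically smaller
than $\tau'+\delta_+$ under every $(s,i)$. The same holds with the two
noises interchanged and $\delta_-$ in place of $\delta_+$.}

\vspace{6mm}

\textbf{Proof.} For a step function $f$ put
\begin{equation}\label{8.3}
I_t(f)=\sup_g\Big[2\int f\cdot g\,du-\EE\Big(\int g\cdot dX\Big)^2
\Big]
\end{equation}
where $g$ runs over the step functions supported in $[0,t]$. Take
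finitely supported weights $x_{s,i}\ge0$ and let
$f(u)=\sum_{s,i}x_{s,i}\,\mu_i\,I(u\ge s)$. We claim that
\begin{equation}\label{8.4}
I_{t+\delta_+}(f)\ge\int_0^t|f|^2\,du\quad\&\quad
I_t(f)\le\int_0^{t+\delta_-}|f|^2\,du.
\end{equation}

Since the drifts are pairwise non-obtuse, for $u\ge t$ we have
$f(u)\cdot f(t)\ge|f(t)|^2$ and hence $|f(u)|\ge|f(t)|$. For $T\ge t$
put $g_T(u)=f(u\wedge t)\,I(0\le u\le T)$. This is the sum of the
functions $x_{s,i}\,\mu_i\,1_{[s,T]}$ with $s\le t$. The Fourier
transform of the indicator of an interval is bounded by $2/|\omega|$.
Using $\mu_i\cdot\mu_j\ge0$ again, we get
\begin{equation}\label{8.5}
|\hat g_T(\omega)|^2\le\frac4{\omega^2}\sum_{i,j}\sum_{s,s'\le t}
x_{s,i}\,x_{s',j}\;\mu_i\cdot\mu_j=\frac{4\,|f(t)|^2}{\omega^2}.
\end{equation}

Take $T=t+\delta_+$. By \eqref{8.1}, \eqref{8.5} and Plancherel's
identity, $\EE(\int g_T\cdot dX)^2\le\int|g_T|^2\,du
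+\delta_+|f(t)|^2$. Also $\int f\cdot g_T\,du\ge\int|g_T|^2\,du$.
Inserting $g_T$ into \eqref{8.3} gives
\begin{equation}\label{8.6}
I_T(f)\ge\int|g_T|^2\,du-\delta_+|f(t)|^2=\int_0^t|f|^2\,du.
\end{equation}
Next, if $g$ is supported in $[0,t]$ then
$\int f\cdot g\,du=\int g_t\cdot g\,du$, and at each frequency
$2\,\mathrm{Re}\,(\hat g^*\hat g_t)-\hat g^*S\hat g
\le|\hat g_t|^2/s_-$. By \eqref{8.5} it follows that
\begin{equation}\label{8.7}
I_t(f)\le\frac1{2\pi}\int_{\R}\frac{|\hat g_t|^2}{s_-}\,d\omega
\le\int_0^t|f|^2\,du+\delta_-|f(t)|^2
\le\int_0^{t+\delta_-}|f|^2\,du.
\end{equation}
This proves \eqref{8.4}.

In particular, $I_t(f_a)$ is finite for each signal
$f_a=\mu_i1_{[s,\infty)}$ with $a=(s,i)$. By the Riesz representation
theorem there is a unique $M^a_t$ in the closed linear span of the
observations on $[0,t]$ such that $\EE[M^a_t\int g\cdot dX]=\int
f_a\cdot g\,du$ for all $g$ as in \eqref{8.3}. By the Cameron--Martin
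theorem, \eqref{2.5} is the likelihood ratio of the signal $a$. For
$u>t$ the difference $M^a_u-M^a_t$ is orthogonal to the observations
on $[0,t]$, and hence independent of them. Moreover
$K_t[x]=\EE(\sum_ax_aM^a_t)^2=I_t(f)$. Passing to the right-continuous
filtration replaces $M_t$ and $K_t$ by their right limits, which
preserves \eqref{8.4}. Thus the experiment is Gaussian.

In white noise we have $K'_t[x]=\int_0^t|f|^2\,du$. Hence \eqref{8.4}
says that $K_{t+\delta_+}-K'_t$ and $K'_{t+\delta_-}-K_t$ are
copositive for all $t$. Apply Theorem 3 to the shifted experiment with
filtration $(\cF_{t+\delta_+})$ and likelihood ratios
$L^a_{t+\delta_+}$. It gives an alarm time $\sigma$ matching $\tau'$,
and $\tau=\sigma+\delta_+$ is the required alarm time of $(\cF_t)$.
The second statement follows in the same way. \hfill$\square$

\vspace{6mm}

\textbf{Corollary 9.} \emph{In the setting of Theorem 8, let $V$, $R$
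and $W$ be the quantities \eqref{2.7}--\eqref{2.9} in the noise
\eqref{8.1}, and let $V_0$, $R_0$ and $W_0$ be the same quantities in
white noise. Then
\begin{align}
\label{8.8}&V_0-c\,\delta_-\le V\le V_0+c\,\delta_+\\
\label{8.9}&R_0(\alpha)-\delta_-\le R(\alpha)\le R_0(\alpha)+\delta_+\\
\label{8.10}&W_0(\gamma)-\delta_-\le W(\gamma)\le W_0(\gamma)+\delta_+
\end{align}
for every prior and all $c$, $\alpha$ and $\gamma$.}

\vspace{6mm}

\textbf{Proof.} Let $\tau$ match $\tau'+\delta$ as in Theorem 8, in
either direction. For every $(s,i)$ we have
$\PP(\tau<s)\le\PP'(\tau'<s)$. Since
$(\tau'+\delta-s)^+\le(\tau'-s)^++\delta\,I(\tau'\ge s-\delta)$ and
$\PP'_{s,i}(\tau'\ge s-\delta)=\PP'(\tau'\ge s-\delta)=\PP(\tau\ge s)$,
we also have
\begin{equation}\label{8.11}
\EE_{s,i}(\tau-s)^+\le\EE'_{s,i}(\tau'-s)^++\delta\,\PP(\tau\ge s).
\end{equation}
Averaging over the prior gives \eqref{8.8} and \eqref{8.9}. Dividing
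\eqref{8.11} by $\PP(\tau\ge s)\ge\PP'(\tau'\ge s)$ and using
$\EE\,\tau\ge\EE'\tau'$ gives \eqref{8.10}. \hfill$\square$

\vspace{4mm}

2.\ The constants $\delta_\pm$ do not depend on the number or the size
of the drifts, on the prior, or on the false alarm level. For
coordinate drifts and an exponential prior, $V_0$ is the value found
in \cite[Corollary 6]{EP}. For example, let the coordinates carry
independent noises, each a sum of white noise and a stationary
Ornstein--Uhlenbeck process, with spectral density
$1-\rho+\rho/(1+T^2\omega^2)$ for some $\rho\in(0,1)$ and $T>0$. Then
$\delta_+=0$ and $\delta_-=2\rho T/\sqrt{1-\rho}$ in every dimension.

\section{Further remarks}

In this section we note one consequence outside detection and the
limits of the results.

\vspace{6mm}

\textbf{Remark 10 (Kahane's inequality).} The proof of Theorem 3 shows
that $v(\cE)\ge v(\cE')$ in every monotone problem whenever each
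$K_{t_k}-K'_{t_k}$ is copositive. For $m=1$ this reads
$\EE(w\cdot L-c)^+\ge\EE'(w\cdot L'-c)^+$ for $w\ge0$. When $K\ge K'$
pointwise, this is Kahane's convex ordering for finite sums. For
general $m$ it includes Bermudan calls and puts on a basket of
lognormal assets with non-negative weights and dividend yields. Their
prices therefore increase with the integrated covariance matrix in the
copositive order, and in particular with each correlation.

\vspace{6mm}

\textbf{Remark 11 (What is not covered).} The dominating rule in
Theorem 3 is obtained by compactness and may be randomised. We give it
no explicit form. Lorden's criterion \cite{Lo} conditions on the path
before the change, so it is not determined by the laws in
\eqref{2.2}--\eqref{2.4}, and we make no claim about it. Finally, when
obtuse angles are allowed, Theorem 5 does not identify the hardest set
of $n\ge3$ drifts of equal length under the uniform prior. The
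fixed-sample result of \cite{Ml} makes the regular simplex a natural
candidate, and we leave this question open.

\end{document}
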